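# Sharp Conditions for Mean-Square Stability of Learning-Based MPC of Markov Jump Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study model predictive control (MPC) of constrained Markov jump systems whose transition probabilities are learned during operation. Schuurmans and Patrinos proved that their distributionally robust controller is mean-square stabilizing on compact invariant sets if the confidence levels $\beta_t$ are summable. For all the divergence-based ambiguity sets they propose, we show that the usual terminal condition gives a finite expected closed-loop cost on the entire feasible set, without compactness, boundedness or ergodicity. Summability is also unnecessary: for total variation sets with $\beta_t=b(\log(t+3))^{-\sigma}$, stability is guaranteed if and only if $\sigma>1$. We then replace the terminal condition by a necessary and sufficient one. A single controller stabilizes the system for all transition matrices in a given set exactly when every entrywise geometric mean of these matrices is stabilizable (uniformly, in the nonlinear case). An explicit learning MPC scheme succeeds whenever this holds. For linear systems, we determine all simultaneously achievable decay rates.

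## I. Introduction

### A. Background, motivation and related work

When the transition matrix of a Markov jump system is unknown, a controller can estimate it from the observed modes. The estimate is usually accurate, but second moments can be dominated by the rare mode sequences on which it is not. This is the main difficulty in proving mean-square stability of a learning controller.

Schuurmans and Patrinos [1], building on risk-averse MPC [2], proposed a distributionally robust (DR) scheme that optimizes against a confidence set for the transition probabilities. Their main stability theorem [1, Sec. V-C] assumes a terminal condition and a quadratic lower bound on the stage cost. It also requires a locally bounded value function, an invariant set that is compact in the plant state, and summable confidence levels. These last three assumptions bound the damage done whenever the confidence set misses the truth. They exclude closed loops in which a long run of unlikely modes makes the state large, as is common for jump linear systems.

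Other results address different forms of the question. In [3], a linear gain designed from data is stabilizing with high probability over that data. Identification and regret bounds for jump linear systems are given in [4]. The closed-loop guarantees for DR-MPC in [5] concern additive disturbances whose distribution lies in a fixed ambiguity set. The recent scheme of [6] tracks piecewise-constant transition matrices, using a compactness assumption and a fallback controller valid for a whole prior polytope. Exact stability conditions for arbitrarily time-varying transition matrices appear in [7]. Exact conditions for adaptive stabilizability are known when the *mode* is hidden and the transition law is known [8], [9]. We are not aware of such a condition for the opposite information pattern considered here. Strategies that minimize exponential moments, including universal ones, are studied in [10].

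Our proofs compare the true law of the modes with an auxiliary law on every path, so no exceptional event has to be controlled. Several ingredients are borrowed. Bayesian mixtures and their bounds come from universal coding [11]. Priors spread over all scales go back to Robbins [12] and underlie modern confidence sequences [13]. We also use a volume argument in the style of [14], relaxed dynamic programming [15], [16], and online gradient ascent [17].

### B. Contributions

1. For the controller of [1] with divergence-based ambiguity sets, we remove compactness, local boundedness and ergodicity, and weaken summability. We strengthen the conclusion to a bound on the infinite-horizon cost under the true distribution (Theorem 1). For the Kullback–Leibler (KL) sets of [1], constant confidence levels suffice and the bound is explicit.
2. We show that the resulting exponent $\sigma>1$ is sharp, with failure already at $\sigma=1$ (Theorem 2). We also show that compactness cannot be removed for the abstract learners of [1], of which only coverage is known (Remark 2).
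3. We characterize when any controller can stabilize a constrained system for all matrices in a prior set, and give a learning MPC scheme that does so (Theorem 3 and Corollary 1). For linear systems and convex prior sets, learning stabilizes whatever could be stabilized with known probabilities. For nonconvex sets this is false (Section VI).

### C. Notation

Let $W=\{1,\dots,d\}$, let $\Delta$ be the probability simplex in $\mathbb R^d$, and let $D(p\|q)=\sum_vp_v\log(p_v/q_v)$. Inequalities, products $\prod$, powers, logarithms and exponentials of vectors and transition matrices are entrywise. The norm $\|\cdot\|$ is the Euclidean or Frobenius norm, and $\operatorname{dom}V=\{V<\infty\}$. Constants $C$ may change from line to line and never depend on the mode sequence.

## II. Problem statement and structural assumptions

Consider the system
$$x_{t+1}=f(x_t,u_t,w_{t+1}),$$
where $(w_t)$ is a Markov chain on $W$ with unknown transition matrix $P$ and given initial mode. Both $x_t$ and $w_t$ are observed at time $t$.

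Let $H_t$ be the set of *histories* $h=(w_0,\dots,w_t)$, and let $hv$ denote $h$ followed by $v$. A policy assigns an input to every history. For any nonnegative matrix $Q$, put
$$Q(h)=\prod_{k<t}Q_{w_kw_{k+1}},\qquad \mathbb E_Q\,\varphi_t=\sum_{h\in H_t}Q(h)\varphi_t(h).$$
For $Q=P$, this is the usual expectation.

The augmented state is $z=(x,s,w)$, where the matrix $s$ counts the transitions observed so far. It determines the time and the state of the empirical learner of [1]. We write $F(z,u,v)$ for the successor of $z$ under input $u$ and next mode $v$.

Constraints take the form $u\in\hat U(z)$ and are imposed on every branch of the scenario tree. The map $\hat U$ is arbitrary. In particular, it may contain the DR risk constraints of [1], whose confidence levels are separate from those used in the cost and are left unchanged here.

**Assumption 1 (Regularity).** The stage cost satisfies $\ell(x,u,w)\ge c\|x\|^2$ for some $c>0$. The minima defining the control laws below are attained whenever they are finite.

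This assumption is in force throughout. We abbreviate $\ell_t=\ell(x_t,u_t,w_t)$.

## III. Data-driven ambiguity sets

### A. Divergence-based ambiguity sets

Given $h\in H_t$, let $m$ be the number of observed transitions out of the current mode $w_t$, and let $\hat p$ be their empirical distribution. The ambiguity set $\mathcal A(h)\subseteq\Delta$ is a closed set determined by $(s,w_t)$. It equals $\Delta$ when $m=0$. For confidence levels $\beta_t\in(0,1)$, the total variation (TV) and KL sets of [1] consist of the $q\in\Delta$ with, respectively,
$$2m\big(\tfrac12\|q-\hat p\|_1\big)^2\le d\log2+\log(1/\beta_t),\tag{1}$$
$$mD(\hat p\|q)\le d\log m+\log(1/\beta_t).\tag{2}$$

**Assumption 2 (Ambiguity sets).** There are $\beta_t\in(0,1)$ and $a\in(0,1)$ such that:

1. $\mathcal A(h)\supseteq\{q:mD(\hat p\|q)\le\log(1/\beta_t)\}$ for all $h\in H_t$ with $m\ge1$;
2. $\#\{t:\beta_t\ge b\}\le\exp(b^{-a})$ for all sufficiently small $b>0$.

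The first condition holds for (2), and for (1) by Pinsker's inequality. The Jensen–Shannon, Hellinger and Wasserstein sets of [1, Table I] each contain one of these two sets. The second condition holds for every summable sequence, since the count is then at most $b^{-1}\sum_t\beta_t$. It also holds if $\beta_t=O((\log t)^{-\sigma})$ with $\sigma>1$.

### B. Domination of the true distribution

A *selection* $M$ assigns a distribution $M(\cdot|h)\in\mathcal A(h)$ to every history. We write $M(h)$ for the product of these transition probabilities along $h$. The rows of $P$ need not belong to the ambiguity sets, but $P$ is always dominated by a selection.

**Proposition 1 (Domination).**

1. Under Assumption 2, for every transition matrix $P$ there are a selection $M$ and a constant $C_P$ with
$$P(h)\le C_P\,M(h)\quad\text{for all histories }h.\tag{3}$$
2. Suppose instead that, for some fixed $\beta\in(0,1)$,
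$$\mathcal A(h)\supseteq\{q:mD(\hat p\|q)\le\log(d\,m^{d-1}/\beta)\}\quad\text{whenever }m\ge1.\tag{4}$$
Then (3) holds for every $P$ with $C_P=(1-\beta)^{-d}$.

The KL sets (2) satisfy (4) as soon as $\beta_t\le\beta/d$.

*Proof.* Let $\pi$ be a prior on $\Delta$, let $n=m\hat p$ be the vector of counts, and put $G(\theta)=mD(\hat p\|\theta)$. The likelihood $\prod_v\theta_v^{n_v}$ is proportional to $e^{-G(\theta)}$. Let $q$ be the posterior mean. As $G$ is convex, $G(q)$ is at most the posterior mean of $G$. Jensen's inequality then gives, for $\alpha\in[0,1)$,
$$G(q)\le\frac1{1-\alpha}\log\frac{\int e^{-\alpha G}\,d\pi}{\int e^{-G}\,d\pi},\tag{5}$$
where the numerator is read as $1$ if $\alpha=0$.

Now give each mode $w$ its own prior $\pi^w$, and let $q_k$ be the posterior mean for mode $w_k$ at time $k$. Successive posterior means telescope, so
$$\prod_{k<t}q_k(w_{k+1})=\prod_w\int\prod_v\theta_v^{s_{wv}}\,d\pi^w\ \ge\ P(h)\prod_w\pi^w(\{P_{w\cdot}\}).\tag{6}$$

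For the second statement, let $\pi^w$ put mass $1-\beta$ on the row $P_{w\cdot}$ and spread mass $\beta$ uniformly over $\Delta$. Under the uniform distribution, the mean of $\prod_v\theta_v^{n_v}$ is $\big[\binom{m+d-1}{d-1}\binom mn\big]^{-1}$. Moreover, $\binom mn\prod_v\hat p_v^{n_v}\le1$ and $\binom{m+d-1}{d-1}\le dm^{d-1}$. Hence $\int e^{-G}d\pi^w\ge\beta/(dm^{d-1})$. By (5) with $\alpha=0$, the posterior means form a selection, and (6) gives (3).

The first statement needs a finer prior and is proved in Appendix B. ∎

The selection depends on $P$ and is used only in the analysis.

## IV. Learning model predictive control

### A. Distributionally robust MPC

The controller of [1] is defined through the Bellman operator
$$(TV)(z)=\min_{u\in\hat U(z)}\Big\{\ell(x,u,w)+\max_{q\in\mathcal A}\sum_vq_vV(F(z,u,v))\Big\}.$$
Here $\mathcal A$ is the ambiguity set at $z$, and the braces equal $+\infty$ if some successor lies outside $\operatorname{dom}V$. Let $\hat V_f$ equal a terminal cost $V_f(x,w)\ge0$ on a terminal set of augmented states, and $+\infty$ elsewhere.

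**Definition 1 (DR-MPC).** Put $\hat V_k=T^k\hat V_f$ and fix $N\ge1$. At state $z$, apply a minimizer in $(T\hat V_{N-1})(z)$.

### B. MPC with geometric means

Suppose now that $P$ belongs to a known set $\mathcal P$, which may be the set of all transition matrices. Define the set of geometric means
$$\operatorname{geo}\mathcal P=\Big\{\prod_{i=1}^jP_i^{\alpha_i}:\ j\ge1,\ P_i\in\mathcal P,\ \alpha_i>0,\ \sum_i\alpha_i=1\Big\}.$$
The rows of these matrices sum to at most one, and we do not normalize them.

Let $\mathcal Z$ be a robust control invariant set. This means that
$$U_{\mathcal Z}(z)=\{u\in\hat U(z):F(z,u,v)\in\mathcal Z\text{ for all }v\}$$
is nonempty for every $z\in\mathcal Z$. A policy is *admissible* if it always selects its input from $U_{\mathcal Z}$. For a nonnegative matrix $Q$, set $V_0^Q=0$ and
$$V_N^Q(z)=\min_{u\in U_{\mathcal Z}(z)}\Big\{\ell(x,u,w)+\sum_vQ_{wv}V_{N-1}^Q(F(z,u,v))\Big\}.\tag{7}$$
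This is a scenario tree problem with branch weights $Q$ and no terminal cost.

**Definition 2 (Geometric learning MPC).** Fix $\varepsilon\in(0,1)$ and $N\ge2$. Let $\Theta$ be the closed convex hull of $\{\log\max(P,\varepsilon):P\in\mathcal P\}$, and choose $\theta_0\in\Theta$. At time $t$, apply a minimizer of (7) with $Q=Q_t:=\exp\theta_t$. Then update
$$\theta_{t+1}=\operatorname{proj}_\Theta(\theta_t+\eta_tE_t),\qquad\eta_t=(t+1)^{-2/3},$$
where $E_t$ has a one in position $(w_t,w_{t+1})$ and zeros elsewhere.

## V. Theoretical analysis

### A. Stability on the entire feasible set

**Theorem 1 (DR-MPC stability).** Suppose that $T\hat V_f\le\hat V_f$, and that either Assumption 2 or condition (4) holds. Let $P$ be any transition matrix and let $z_0=(x_0,0,w_0)\in\operatorname{dom}\hat V_N$. Then the controller of Definition 1 remains feasible along every mode sequence, and
$$\sum_{t=0}^\infty\mathbb E_P\,\ell_t\le C_P\,\hat V_N(z_0),\tag{8}$$
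with $C_P$ as in Proposition 1. In particular, $\mathbb E_P\|x_t\|^2\to0$, and $x_t\to0$ almost surely.

If also $\hat V_N(z)\le\Gamma\|x\|^2$ on $\operatorname{dom}\hat V_N$ for some $\Gamma>c$, then
$$\mathbb E_P\|x_t\|^2\le C_P\,\frac\Gamma c\Big(1-\frac c\Gamma\Big)^t\|x_0\|^2.$$

*Proof.* As in [1], [2], monotonicity of $T$ gives $\hat V_N\le\hat V_{N-1}$. Hence all successors of a state in $\operatorname{dom}\hat V_N$ stay in that set. Write $V(h)$ and $\ell(h)$ for the closed-loop values of $\hat V_N$ and of the stage cost after history $h$. Then
$$\ell(h)+\sum_vq_vV(hv)\le V(h)\qquad\text{for all }q\in\mathcal A(h).$$
Take $q=M(\cdot|h)$ with $M$ from Proposition 1, multiply by $M(h)$, and sum over $h$. The terms in $V$ telescope, giving $\sum_t\sum_{h\in H_t}M(h)\ell(h)\le\hat V_N(z_0)$. Now (3) yields (8), and so $\mathbb E_P\sum_t\|x_t\|^2<\infty$.

Under the quadratic bound, $\ell(h)\ge(c/\Gamma)V(h)$. The same inequality then gives $\sum_{h\in H_t}M(h)V(h)\le(1-c/\Gamma)^t\hat V_N(z_0)$, and we apply (3) again. ∎

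**Remark 1 (Offline data).** Suppose the controller is switched on at a feasible state after a history $h_0$ with $P(h_0)>0$. Dividing (3) by $P(h_0)$ shows that the theorem holds conditionally on $h_0$, with constant $C_PM(h_0)/P(h_0)$.

### B. Sharpness

**Theorem 2 (Instability at the threshold).** Let $d=4$ and use the TV sets (1), with $\beta_t\ge b/\log(t+3)$ for some $b>0$. There are an irreducible aperiodic $P$ and a scalar system with the following properties:

1. The only input is $u=0$, and $\ell=x^2$.
2. The functions $f$ and $V_f$ are continuous and vanish at $x=0$.
3. The terminal set is closed and contains all states with $x=0$, and $T\hat V_f\le\hat V_f$.
4. For some initial state $(x_0,0,w_0)$ in the terminal set, $\limsup_t\mathbb E_Px_t^2=\infty$.

*Proof.* See Appendix B. ∎

Consequently, for TV sets with $\beta_t=b(\log(t+3))^{-\sigma}$, $0<b\le1$ and $\sigma>0$, the terminal condition guarantees mean-square stability for all systems if and only if $\sigma>1$.

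**Remark 2 (Coverage alone is insufficient).** The theorem of [1] also allows abstract learners, of which only the coverage probability is known. There, compactness cannot be dropped. Take $d=2$, all transition probabilities $1/2$, $w_0=1$ and $\ell=V_f=x^2$. Let $x_{t+1}=2x_t$ if $w_{t+1}=1$, and $x_{t+1}=0$ otherwise. Let $\mathcal A(h)=\{(0,1)\}$ if $h$ consists of ones, and $\mathcal A(h)=\Delta$ otherwise. The terminal set consists of the states for which $x=0$ or only ones have been observed. Then $T\hat V_f\le\hat V_f$, and coverage fails at time $t$ with probability $2^{-t}$. Nevertheless, $\mathbb E_Px_t^2=2^tx_0^2$.

### C. A necessary and sufficient condition

Theorem 1 holds for every $P$. Its terminal condition therefore cannot be met if even one transition matrix makes stabilization from $z_0$ impossible. We now determine exactly what is needed for a given set $\mathcal P$.

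**Theorem 3 (Stabilizability by learning).** Let $\mathcal P$ be any nonempty set of transition matrices. Suppose that $\|f(x,u,v)\|^2\le L\,\ell(x,u,w)$ for some $L$ and all $z\in\mathcal Z$, $u\in U_{\mathcal Z}(z)$ and $v\in W$. The following are equivalent.

- **(a)** There is $C$ such that, from every $z_0\in\mathcal Z$, a single admissible policy achieves $\sum_t\mathbb E_P\ell_t\le C\|x_0\|^2$ for all $P\in\mathcal P$.
- **(b)** There is $\gamma$ such that $V_N^Q(z)\le\gamma\|x\|^2$ for all $z\in\mathcal Z$, all $N$ and all $Q\in\operatorname{geo}\mathcal P$.
- **(c)** For all sufficiently small $\varepsilon$ and large $N$, there are $C$ and $\lambda<1$ such that the controller of Definition 2 achieves $\mathbb E_P\ell_t\le C\lambda^t\|x_0\|^2$ for all $t$, $z_0\in\mathcal Z$ and $P\in\mathcal P$.

Moreover, if all entries of all matrices in $\mathcal P$ are at least $\varepsilon$, then $Q_t\to P$ almost surely under every $P\in\mathcal P$.

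*Proof.* Clearly (c) implies (a). For $Q=\prod_iP_i^{\alpha_i}$, the inequality of arithmetic and geometric means gives
$$Q(h)=\prod_iP_i(h)^{\alpha_i}\le\sum_i\alpha_iP_i(h).\tag{9}$$
The policy in (a) thus has $Q$-weighted cost at most $C\|x_0\|^2$, which proves (b). The remaining claims are proved in Appendix B. ∎

For linear systems, the uniform constants come for free. Let $f(x,u,v)=A_vx+B_vu$ and $\ell=\|x\|^2+\|u\|^2$, with no constraints. Call a nonnegative matrix $Q$ *stabilizable* if there are $X_w\succ0$ and $K_w$ with
$$\sum_vQ_{wv}(A_v+B_vK_w)^\top X_v(A_v+B_vK_w)\prec X_w,\qquad w\in W.\tag{10}$$
For a transition matrix, this is the usual coupled Lyapunov test for mean-square stabilizability with known probabilities [18].

**Corollary 1 (Jump linear systems).** Let $\mathcal P$ be compact. Controllers may be nonlinear and may use the whole past.

1. Some controller achieves $\mathbb E_P\|x_t\|^2\to0$ for all $P\in\mathcal P$ and all initial conditions if and only if every $Q\in\operatorname{geo}\mathcal P$ is stabilizable. In that case, statement (c) of Theorem 3 holds.
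2. If $\mathcal P$ is convex, this happens if and only if every $P\in\mathcal P$ is stabilizable.
3. Let $\rho:\mathcal P\to(0,\infty)$ be continuous. Some controller achieves $\mathbb E_P\|x_t\|^2=o(\rho(P)^t)$ for all $P\in\mathcal P$ and all initial conditions if and only if every matrix in $\operatorname{geo}\{P/\rho(P):P\in\mathcal P\}$ is stabilizable.

*Proof.* See Appendix B. ∎

## VI. Illustrative example

Let $d=2$ and $x_{t+1}=g(\xi_{w_{t+1}}x_t-u_t)$, with $\xi_1=1$ and $\xi_2=-1$. Let $\mathcal P$ contain two matrices, one with both rows $(0.9,0.1)$ and one with both rows $(0.1,0.9)$.

A matrix with identical rows $(q_1,q_2)$ is stabilizable if and only if
$$g^2\min_k\big[q_1(1-k)^2+q_2(1+k)^2\big]=\frac{4g^2q_1q_2}{q_1+q_2}<1.$$
Sufficiency follows by taking $X_1=X_2$ in (10), and necessity by considering the mode with the smaller $X_w$. All geometric means satisfy $q_1q_2=0.09$ and $q_1+q_2\ge0.6$, with equality for equal weights. This gives three distinct thresholds.

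| Information about the modes | Stabilizable exactly when |
|---|---|
| Arbitrary switching | $g^2<1$ |
| $P\in\mathcal P$ unknown | $g^2<5/3$ |
| $P\in\mathcal P$ known | $g^2<25/9$ |

The first row follows from $\max(|x-u|,|x+u|)\ge|x|$.

For $1\le g^2<5/3$, the controller of Definition 2 is exponentially stabilizing. The terminal condition of Theorem 1 cannot hold with a feasible $x_0\ne0$, since fair-coin switching is not stabilizable. For $5/3\le g^2<25/9$, each matrix is stabilizable, and the true one can be identified with exponentially small error probability. Even so, no controller stabilizes both.

## VII. Conclusion

Learning DR-MPC with divergence-based ambiguity sets is stable on its entire feasible set, and the admissible confidence levels extend to the scale of the law of the iterated logarithm. Stabilizability by an arbitrary learning controller is decided by the geometric means of the candidate transition matrices. We have not classified confidence sequences between the two regimes of Section V-B, such as $\beta_t=1/(\log t\,\log\log t)$. We also do not address the complexity of checking (10) over all geometric means.

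## Appendix

### A. Technical lemmas

**Lemma 1 (Multiscale prior).** Let $p\in\Delta$ and $\zeta>1$. There are a prior $\pi$ with $\pi(\{p\})\ge1/2$ and a constant $C_0$ with the following property. For every sample of size $m\ge1$ from the support of $p$, the posterior mean $q$ satisfies
$$mD(\hat p\|q)\le\begin{cases}C_0+\zeta\log\log(m+2)&\text{if }\hat p\ge p/2,\\ C_0&\text{otherwise.}\end{cases}$$

*Proof.* Delete the coordinates where $p$ vanishes, and let $\nu$ be the dimension of the remaining simplex, still denoted $\Delta$. The case $\nu=0$ is trivial. For $j\ge0$, let
$$K_j=p+2^{-j}(\Delta-p)=\{\theta\in\Delta:\theta\ge(1-2^{-j})p\},$$
and let $\mu_j$ be the uniform distribution on $K_j$. Put $K_\infty=\{p\}$ and let $\mu_\infty$ be the point mass at $p$. Fix $\zeta'\in(1,\zeta)$ and set $\pi=\frac12\mu_\infty+\sum_{j\ge0}\pi_j\mu_j$, with $\pi_j$ proportional to $(j+1)^{-\zeta'}$.

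Let $k$ be the largest integer in $[0,\log_2m]$ with $\hat p\in K_k$. Write $G(\theta)=mD(\hat p\|\theta)$ and $B_r=\{G\le r\}$, for $r\ge1$.

The function $G$ is convex and vanishes at $\hat p$. For $j\le k$, the homothety with center $\hat p$ and ratio $1/r$ therefore maps $B_r\cap K_j$ into $B_1\cap K_j$. Hence
$$\mu_j(B_r)\le r^\nu\mu_j(B_1),\qquad j\le k.\tag{11}$$
In particular, $\mu_k(B_1)>0$. We claim that
$$\mu_j(B_r)\le Cr^\nu\mu_k(B_1),\qquad k<j\le\infty.\tag{12}$$
For $j=k+1$, this follows from (11) and $\mu_{k+1}\le2^\nu\mu_k$.

Let $j\ge k+2$. We may assume that $B_r\cap K_j$ contains some $\theta$. We first show that $m4^{-k}\le Cr$. This is immediate if $k=\lfloor\log_2m\rfloor$. Otherwise $\hat p\notin K_{k+1}$ while $\theta\in K_{k+2}$, so some coordinate satisfies $\theta_v-\hat p_v\ge2^{-k-2}p_v$. Pinsker's inequality then gives $r\ge G(\theta)\ge2m4^{-k-2}p_v^2$, as required.

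Every $\theta'\in K_{k+1}$ satisfies $\theta'\ge p/2$ and $\|\theta'-\hat p\|_1\le2^{1-k}$. Thus
$$G(\theta')\le m\sum_v\frac{(\hat p_v-\theta'_v)^2}{\theta'_v}\le Cm4^{-k}\le C'r,$$
where we take $C'\ge1$. By (11),
$$2^{-\nu}=\mu_k(K_{k+1})\le\mu_k(B_{C'r})\le(C'r)^\nu\mu_k(B_1).$$
Since $\mu_j(B_r)\le1$, this proves (12).

Summing (11) and (12), and using $\pi_k\mu_k(B_1)\le\pi(B_1)$, gives $\pi(B_r)\le C(k+1)^{\zeta'}r^\nu\pi(B_1)$. With $\alpha=1-\zeta'/\zeta$, it follows that
$$\int e^{-\alpha G}d\pi\le\sum_{r=1}^\infty e^{-\alpha(r-1)}\pi(B_r)\le C(k+1)^{\zeta'}\pi(B_1).$$
Also $\int e^{-G}d\pi\ge e^{-1}\pi(B_1)$. So (5) yields $G(q)\le\zeta\log(k+1)+C$. Finally, $k\le\log_2m$, and $k=0$ unless $\hat p\ge p/2$. ∎

**Lemma 2 (Small entries).** Let $\delta\in(0,1)$ and $\varepsilon\le\delta^{d^2/\delta}$. For every $\theta\in\Theta$ there is $Q'\in\operatorname{geo}\mathcal P$ with $\exp\theta\le Q'+2\delta$.

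*Proof.* By approximation, it suffices to prove the bound with $\delta$ in place of $2\delta$ for $Q=\prod_i\max(P_i,\varepsilon)^{\alpha_i}$.

Call a position $e$ *large* if $Q_e>\delta$. For such $e$, the indices $i$ with $(P_i)_e<\varepsilon$ have total weight at most $\log\delta/\log\varepsilon\le\delta/d^2$. Discard these indices for all large $e$, and let $\mu\le\delta$ be the discarded weight. Let $Q'$ be the geometric mean of the remaining $P_i$, with weights $\alpha_i/(1-\mu)$. At a large position, $Q_e\le(Q'_e)^{1-\mu}\le Q'_e+\mu$. At any other position, $Q_e\le\delta$. ∎

### B. Deferred proofs

**Proof of Proposition 1, first statement.** Fix $\zeta\in(1,1/a)$. Give each mode the prior of Lemma 1 for its row of $P$, and let $C_0$ be the largest of the $d$ constants. Where $P(h)=0$, choose $M(\cdot|h)\in\mathcal A(h)$ arbitrarily. Otherwise, let $p$ be the row and $q$ the posterior mean of the current mode, and distinguish three cases.

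*Case 1: $q\in\mathcal A(h)$.* Set $M(\cdot|h)=q$.

*Case 2: $q\notin\mathcal A(h)$ and $\hat p\ge p/2$.* Set $M(\cdot|h)=\hat p$. By Lemma 1 and Pinsker's inequality, $q_v/\hat p_v\le\exp(Cm^{-1/3})$ on the support of $p$.

This case requires $\beta_t>e^{-C_0}(\log(m+2))^{-\zeta}$. By Assumption 2, along any path it occurs with $m\le2^i$ at most $\exp(Ci^{a\zeta})$ times, for large $i$. Each value of $m$ occurs at most once per mode. Since $a\zeta<1$, the sum of $m^{-1/3}$ over all occurrences is at most
$$C+\sum_{i\ge1}2^{-(i-1)/3}\exp(Ci^{a\zeta})<\infty.$$

*Case 3: $q\notin\mathcal A(h)$ and $\hat p\not\ge p/2$.* By Lemma 1, $\mu_t:=\log(1/\beta_t)/C_0<1$. This is possible only for $t$ in a fixed finite set. Put $M(\cdot|h)=(1-\mu_t)\hat p+\mu_tq$. By convexity of $D(\hat p\|\cdot)$, this distribution lies in $\mathcal A(h)$. It is also at least $\mu_tq$.

The total loss in Cases 2 and 3 is thus bounded independently of the path. That is, $\prod_{k<t}q_k(w_{k+1})\le C\,M(h)$ whenever $P(h)>0$. By (6), the left side is at least $2^{-d}P(h)$. ∎

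**Proof of Theorem 2.** Let $w_0=1$, $P_{12}=P_{13}=1/2$ and $P_{21}=P_{34}=P_{41}=1$. The cycles have lengths two and three, so the chain is irreducible and aperiodic. After $m$ cycles it is in mode 1, at a time $t\le3m$. We call this *visit $m$*. Let $S_m$ be the number of transitions $1\to2$ minus the number of transitions $1\to3$ so far.

We construct a process $Y\ge0$ that does not increase in mean under any distribution in the ambiguity sets, although $\mathbb E_PY_t\to\infty$. We then embed it in a scalar system.

*Step 1: Bets.* Let $n_k=2^{k!}$. *Phase $k$* consists of the visits $m\in[n_{k-1},n_k)$, and we use only phases $k\ge k_0$, with $k_0$ large. Choose $C_1$ so that
$$r_k^2/2:=\log\log n_k+C_1$$
bounds the right side of (1) for all $t\le3n_k$. Note that $r_k^2=O(k\log k)$.

Call the transition $1\to2$ *inward* if $S_m\le0$, and call $1\to3$ inward otherwise. In phase $k$, every distribution in (1) gives the inward transition probability at most
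$$\phi=\frac12\Big(1-\frac{|S_m|-r_k\sqrt m}{m}\Big)\in\big(0,\tfrac23\big].$$

Start with $Y=1$. A *bet* multiplies $Y$ by $1/\phi$ if the next transition is inward, and by zero otherwise. A transition of $P$-probability zero also sets $Y$ to zero. At all other steps, $Y$ is unchanged. Wherever the bets are placed, we have
$$\sum_vq_vY(hv)\le Y(h)\qquad\text{for all }q\in\mathcal A(h).\tag{13}$$
We place two kinds of bets in phase $k$.

- *Compulsory bets* are placed at the visits in $[n_{k-1},\,n_{k-1}+n_{k-1}^{1/4}]$.
- *Triggered bets* start at the first $m\in[2n_{k-1},n_k/2]$ with $|S_m|\ge(r_k+2/r_k)\sqrt m$, if there is one. They are placed at the $J=\lfloor\sqrt m/r_k\rfloor$ visits $m,\dots,m+J-1$.

Suppose $Y(h)>0$ for a history $h\in H_t$ in phase $k$. For large $k$, the compulsory bets of the previous phase give $Y(h)\ge(3/2)^{n_{k-2}^{1/4}}\ge n_k^3$, while $t\le3n_k$. Therefore
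$$\inf\{Y(h):h\in H_t,\ Y(h)>0\}/(t+1)^2\to\infty.\tag{14}$$

*Step 2: Growth of the true mean.* Let $P'$ be the law that follows $P$, except that every bet is forced to succeed. Then
$$\mathbb E_PY_t=\mathbb E_{P'}\prod_{\text{bets before }t}\frac1{2\phi}.$$
A compulsory bet has $2\phi\le1+r_k/\sqrt{n_{k-1}}$. The sum of $\log(1/(2\phi))$ over any collection of compulsory bets is thus bounded below by a constant.

At a triggered bet at visit $j$, we have $|S_j|\ge(r_k+1/r_k)\sqrt m$ and $r_k\sqrt j\le r_k\sqrt m+1/2$. Hence
$$\log\frac1{2\phi}\ge\frac{1-o(1)}{r_k\sqrt m},$$
uniformly as $k\to\infty$. The $J$ triggered bets of a phase therefore contribute at least $1/(2r_k^2)$.

We claim that the trigger occurs with $P'$-probability tending to one. From visit $2n_{k-1}$ until the trigger, the increments of $S$ are those of a simple random walk $S'$. Put $U_n=\max_{1\le j\le n}S'_j/\sqrt j$. The Darling–Erdős theorem [19] states that
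$$\sqrt{2\log\log n}\;U_n-2\log\log n-\tfrac12\log\log\log n$$
converges in distribution. Hence $U_n^2/2-\log\log n-\frac12\log\log\log n$ is bounded in probability, and $U_n>0$ with probability tending to one.

For $n=n_k/4$, this gives $U_n\ge r_k+3/r_k$ with probability tending to one. For $n=n_{k-1}^4$, we have
$$\log\log n+\tfrac12\log\log\log n=\log\log n_k-(\tfrac12-o(1))\log k,$$
so $U_n<r_k$ with probability tending to one.

On both events, some $j\in(n_{k-1}^4,n_k/4]$ satisfies $S'_j\ge(r_k+3/r_k)\sqrt j$. Put $m=2n_{k-1}+j$. Unless the trigger has already occurred, for large $k$,
$$S_m\ge(r_k+3/r_k)\sqrt j-2n_{k-1}\ge(r_k+2/r_k)\sqrt m.$$
This proves the claim. Jensen's inequality now gives, for $k_0$ large enough,
$$\log\mathbb E_PY_t\ge-C+\sum_{k\ge k_0,\ 3n_k\le t}\frac1{4r_k^2}\to\infty,$$
because $\sum_k1/(k\log k)=\infty$.

*Step 3: The system.* Choose increasing times $t_i$ with $\mathbb E_PY_{t_i}\ge4^i$. Let $\omega_t=(t+1)^{-2}$, with $2^{-i}$ added at $t=t_i$. Then $\omega_t$ is summable and $\limsup_t\omega_t\mathbb E_PY_t=\infty$.

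For $h\in H_t$, choose $x(h)\ge0$ with
$$\tfrac12\omega_tY(h)\le x(h)^2\le\omega_tY(h),$$
so that the positive values are all distinct. By (14), every bounded interval contains only finitely many of these values. For $x(h)>0$, define
$$f(x(h),0,v)=x(hv),\qquad V_f(x(h))=Y(h)\sum_{j\ge t}\omega_j.$$
Set both functions to zero for $x\le0$, and interpolate linearly. They are then continuous.

Let the terminal set consist of all states with $x=0$, together with the states $(x(h),s(h),w_t)$. This set is closed and invariant, and (13) gives $T\hat V_f\le\hat V_f$. Starting from the history $(w_0)$, we obtain $\mathbb E_Px_t^2\ge\frac12\omega_t\mathbb E_PY_t$, which is unbounded. ∎

**Proof of Theorem 3, (b) ⇒ (c).** We may assume $\gamma\ge c$. Choose $\delta\in(0,1)$ with $4\delta d\gamma L\le1$, and let $\varepsilon\le\delta^{d^2/\delta}$. Write $z_v=F(z,u,v)$.

*Step 1: A uniform bound.* Let $Q\in\exp\Theta$, and take $Q'$ from Lemma 2. We show by induction that $V_N^Q\le2V_N^{Q'}$. Let $u$ be optimal for $V_N^{Q'}(z)$. Since $V_{N-1}^{Q'}(z_v)\le\gamma L\ell$,
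$$V_N^Q(z)\le\ell+2\sum_vQ'_{wv}V_{N-1}^{Q'}(z_v)+4\delta d\gamma L\,\ell\le2V_N^{Q'}(z).$$
Thus $V_\infty^Q:=\sup_NV_N^Q\le\Gamma\|x\|^2$ with $\Gamma=2\gamma$. Put $\kappa=1-c/\Gamma$, so that $\ell\ge(1-\kappa)V_\infty^Q$.

*Step 2: Decrease for fixed weights.* This step follows [15], [16]. For every $u\in U_{\mathcal Z}(z)$, we have $V_\infty^Q(z)\le\ell+\Sigma$, where $\Sigma=\sum_vQ_{wv}V_\infty^Q(z_v)$. Consequently,
$$\ell+(1-\kappa^k)\Sigma=\kappa^k\ell+(1-\kappa^k)(\ell+\Sigma)\ge(1-\kappa^{k+1})V_\infty^Q(z).$$
By induction, $V_k^Q\ge(1-\kappa^k)V_\infty^Q$ for all $k$. For the minimizer in (7), it follows that
$$\sum_vQ_{wv}V_N^Q(z_v)\le\frac{V_N^Q(z)-\ell}{1-\kappa^{N-1}}\le\lambda_NV_N^Q(z),\qquad\lambda_N=\frac\kappa{1-\kappa^{N-1}}.\tag{15}$$
We have $\lambda_N<1$ for large $N$.

*Step 3: Varying weights.* Projection is nonexpansive, so $\|\theta_{t+1}-\theta_t\|\le\eta_t$. Induction in (7) then gives $V_N^{Q_{t+1}}\le e^{N\eta_t}V_N^{Q_t}$. Put $\tilde M(h)=\prod_{k<t}(Q_k)_{w_kw_{k+1}}$, where each $Q_k$ depends only on $w_0,\dots,w_k$. Iterating (15) gives
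$$\sum_{h\in H_t}\tilde M(h)V_N^{Q_t}(z_t)\le\Gamma\lambda_N^t\exp\Big(N\sum_{k<t}\eta_k\Big)\|x_0\|^2.\tag{16}$$

*Step 4: Comparison with $P$.* We use the regret argument of [17]. Let $\theta^*=\log\max(P,\varepsilon)\in\Theta$ and $d_k=\|\theta_k-\theta^*\|^2$. Then $d_k\le R^2$ with $R=d\log(1/\varepsilon)$, and
$$d_{k+1}\le d_k-2\eta_k\langle E_k,\theta^*-\theta_k\rangle+\eta_k^2.\tag{17}$$
Divide by $2\eta_k$ and sum by parts. For every $h\in H_t$ with $t\ge1$ and $P(h)>0$, this gives
$$\log\frac{P(h)}{\tilde M(h)}\le\sum_{k<t}\langle E_k,\theta^*-\theta_k\rangle\le\frac{R^2}{2\eta_{t-1}}+\frac12\sum_{k<t}\eta_k.$$
Combine this with (16), $\ell_t\le V_N^{Q_t}(z_t)$ and $\sum_{k<t}\eta_k\le3t^{1/3}$. The result is
$$\mathbb E_P\ell_t\le\Gamma\lambda_N^t\exp\Big(\tfrac12R^2t^{2/3}+(3N+2)t^{1/3}\Big)\|x_0\|^2.$$
Thus (c) holds for every $\lambda\in(\lambda_N,1)$. ∎

The proof so far, including Lemma 2, uses only that the entries of the matrices in $\mathcal P$ lie in $[0,1]$.

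**Proof of Theorem 3, convergence of $Q_t$.** Now $\theta^*=\log P$, and every $Q=\exp\theta$ with $\theta\in\Theta$ has row sums at most one. Using $-\log y\ge2(1-\sqrt y)$, we obtain
$$\psi_w(\theta):=\sum_vP_{wv}(\theta^*_{wv}-\theta_{wv})\ge\sum_v\big(\sqrt{P_{wv}}-\sqrt{Q_{wv}}\big)^2.$$
By (17),
$$\mathbb E_P[d_{t+1}\mid w_0,\dots,w_t]\le d_t-2\eta_t\psi_{w_t}(\theta_t)+\eta_t^2.$$
Since $\sum_t\eta_t^2<\infty$, the supermartingale convergence theorem shows that $d_t$ converges almost surely. Taking expectations also gives $\sum_t\eta_t\mathbb E_P\psi_{w_t}(\theta_t)<\infty$.

Each $\psi_w$ is nonnegative and 1-Lipschitz, and $P\ge\varepsilon$. Hence
$$\mathbb E_P\psi_{w_{t+1}}(\theta_{t+1})\ge\varepsilon\,\mathbb E_P\sum_w\psi_w(\theta_t)-\eta_t.$$
It follows that $\sum_t\eta_{t+1}\sum_w\psi_w(\theta_t)<\infty$ almost surely. As $\sum_t\eta_t=\infty$, some subsequence of $Q_t$ tends to $P$. The limit of $d_t$ is therefore zero. ∎

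**Proof of Corollary 1.** We prove the first statement for any compact set $\mathcal P$ of matrices with entries in $[0,1]$. Note that (10) is preserved when entries of $Q$ are decreased.

*Necessity.* Fix $Q\in\operatorname{geo}\mathcal P$. By (9), the given controller achieves $\mathbb E_Q\|x_t\|^2\to0$ from every initial condition. Take the policies it generates from the standard basis vectors, for each initial mode, and combine them linearly. By the Cauchy–Schwarz inequality, there are $\tau$ and $C$ such that the resulting policy satisfies, from every $(x_0,w_0)$,
$$\mathbb E_Q\|x_\tau\|^2\le\tfrac12\|x_0\|^2,\qquad\sum_{t<\tau}\mathbb E_Q\ell_t\le C\|x_0\|^2.$$
Restarting every $\tau$ steps gives $V_N^Q\le2C\|x\|^2$ for all $N$.

The functions $V_N^Q(\cdot,w)$ are quadratic forms that increase with $N$. Their matrices thus converge to some $X_w\succeq I$. The Riccati recursion (7) is continuous in these matrices, because the input weight is $I$. In the limit, its minimizing gains $K_w$ satisfy
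$$X_w=I+K_w^\top K_w+\sum_vQ_{wv}(A_v+B_vK_w)^\top X_v(A_v+B_vK_w).$$
This implies (10).

*Sufficiency.* Apply Carathéodory's theorem to the logarithms of the nonzero entries. It shows that every element of $\operatorname{geo}\mathcal P$ is bounded above by a geometric mean of at most $d^2+1$ elements of $\mathcal P$. Along any convergent sequence in $\operatorname{geo}\mathcal P$, pass to a subsequence on which these elements and their weights converge. Factors whose weights tend to zero are at most one. Hence every $\bar Q$ in the closure of $\operatorname{geo}\mathcal P$ is bounded above by an element of $\operatorname{geo}\mathcal P$, and is stabilizable.

Rescale the $X_w$ for $\bar Q$ so that the gap in (10) strictly exceeds $I+K_w^\top K_w$. This remains true for all $Q$ near $\bar Q$, and induction gives $V_N^Q(x,w)\le x^\top X_wx$ for those $Q$. A finite cover of the compact closure yields statement (b) of Theorem 3. The growth condition holds by linearity, so (c) follows.

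*Second statement.* A geometric mean is bounded above by the corresponding arithmetic mean, which belongs to $\mathcal P$ when $\mathcal P$ is convex.

*Third statement.* Let $\rho_0=\min_{\mathcal P}\rho$. The variables $\rho_0^{-t/2}x_t$ and $\rho_0^{-t/2}u_t$ obey the system with matrices $\rho_0^{-1/2}(A_v,B_v)$. Apply the first statement to this system and the compact set $\{\rho_0P/\rho(P):P\in\mathcal P\}$, whose entries lie in $[0,1]$. The weighted second moment becomes $\rho(P)^{-t}\mathbb E_P\|x_t\|^2$, and the factor $\rho_0$ cancels in (10). ∎
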